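\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\usepackage[margin=1.25in,centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hfhat}{\widehat{HF}}
\newcommand{\hfk}{\widehat{HFK}}

\title[Quasi-alternating links with determinant at most 7]{A short classification of quasi-alternating links with determinant at most 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lidman and Sivek proved that formal L-spaces of order at most 7 are connected sums of lens spaces, and hence that quasi-alternating links of determinant at most 7 are connected sums of two-bridge links.  We give a short proof of both results.  Their analysis of individual surgeries is replaced by one inequality: if a nullhomologous knot has two L-space surgeries at distance one, then the second derivative of its Alexander polynomial bounds its genus.  The Casson-Walker invariant computes this derivative, and leaves only the unknot and the trefoil.
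\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Ozsv\'ath and Szab\'o \cite{OSBranched} defined quasi-alternating links by isolating the property of non-split alternating links which makes their branched double covers L-spaces.  The definition is recursive, but it does not say which diagram of a link to use, so even listing the quasi-alternating links of a given small determinant is a nontrivial problem.

Greene \cite{GreeneNonQA} solved this problem for determinants up to 3, and Teragaito solved it for determinant 5 \cite{TeragaitoK} and made progress on determinant 4 \cite{TeragaitoQ}.  Lidman and Sivek then settled every determinant up to 7.  Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[\cite{LS}]\label{thm:links}
Every quasi-alternating link of determinant at most 7 is a two-bridge link or a connected sum of two-bridge links.
\end{theorem}

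The bound is sharp, as the pretzel links $P(2,k,-3)$ with $k \geq 2$ show \cite{LS}.  As in \cite{LS}, we deduce Theorem~\ref{thm:links} from a stronger statement about the formal L-spaces of Greene and Levine \cite{GreeneLevine} (see Definition~\ref{def:formal}).

\begin{theorem}[\cite{LS}]\label{thm:formal}
Every formal L-space $Y$ with $|H_1(Y;\Z)| \leq 7$ is a connected sum of lens spaces.
\end{theorem}

The original proof works through the ways of writing $|H_1(Y)|$ as a sum of two positive integers.  Some cases rest on the surgery characterizations of Kronheimer-Mrowka-Ozsv\'ath-Szab\'o \cite{KMOS} and Gainullin \cite{Gainullin}, and one on Greene's theorem about reducible surgeries \cite{GreeneCabling}.  The cases $2+3$, $3+4$, and $2+5$ require in addition two separate arguments with $d$-invariants and graded cobordism maps.  We use none of these results, nor the earlier classification for order at most 3.  The following inequality takes their place.

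\begin{theorem}\label{thm:genus}
Let $J$ be a nullhomologous knot of genus $g(J)$ in a rational homology sphere $Z$, and normalize its Alexander polynomial to be symmetric with $\Delta_J(1) = |H_1(Z)|$.  If the exterior of $J$ has two L-space fillings at distance one, then
\[ \tfrac12\Delta_J''(1) \geq 2g(J)-1. \]
\end{theorem}

It matters here that $Z$ need not be an L-space.  Lidman and Sivek already use the Casson-Walker invariant to obtain $\Delta_J''(1)=0$ in their hardest cases, and most of their work then goes into finding a filling which is a homology sphere L-space, so that a surgery characterization of the unknot applies.  Theorem~\ref{thm:genus} makes this step unnecessary, and it handles the other cases at the same time.

We prove Theorem~\ref{thm:genus} in under a page from three general properties of knot Floer homology: the large surgery formula, the Euler characteristic, and genus detection.  The ideas behind it are known.  For knots in $S^3$ it follows from work of Ozsv\'ath and Szab\'o \cite{OSLens}, which was extended to knots in L-spaces by Boileau-Boyer-Cebanu-Walsh \cite{BBCW}, and the general case can also be extracted from results of Rasmussen and Rasmussen on Floer simple manifolds \cite[Propositions~1.3 and 1.4, Corollary~2.3]{RR}.  Our direct argument adapts one used by Gorsky and N\'emethi \cite{GN} for L-space links in $S^3$.  Comparing two surgeries by means of $\Delta''(1)$ goes back to Boyer and Lines \cite{BoyerLines}, and the Casson-Walker invariant has been applied to L-space surgeries by Wu \cite{Wu} and by Wu and Yang \cite{WuYang}.  Our contribution is the observation that this one inequality yields all of Theorem~\ref{thm:formal}.  The only other Floer-theoretic input is Ghiggini's theorem \cite{Ghiggini}, which we use once to recognize the trefoil.

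\begin{remark}
Floer homology has coefficients in $\F=\Z/2\Z$, and equality of closed 3-manifolds means orientation-preserving homeomorphism.  We write $O$ and $T$ for the unknot and the right-handed trefoil in $S^3$, and set $L(p,q)=S^3_{p/q}(O)$.  We count $S^3$ as a lens space and $O$ as a two-bridge link.
\end{remark}

\subsection*{Outline}
Section~\ref{sec:background} contains the definitions, the reduction of Theorem~\ref{thm:links} to Theorem~\ref{thm:formal}, and the facts we need about surgery and knot Floer homology.  We prove Theorem~\ref{thm:genus} in Section~\ref{sec:genus} and Theorem~\ref{thm:formal} in Section~\ref{sec:proof}.

\section{Formal L-spaces, surgery, and knot Floer homology}\label{sec:background}

For a rational homology sphere $Y$ we put $\det(Y)=|H_1(Y;\Z)|$.  A \emph{triad} consists of three Dehn fillings of one compact, connected, oriented 3-manifold with torus boundary, along slopes at pairwise distance one.

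\begin{definition}[\cite{OSBranched}]
The \emph{quasi-alternating links} are generated from the unknot by the following rule: if the two resolutions $L_0,L_1$ of some crossing in a diagram of $L$ are quasi-alternating and $\det(L)=\det(L_0)+\det(L_1)$, then $L$ is quasi-alternating.
\end{definition}

\begin{definition}[\cite{GreeneLevine}]\label{def:formal}
The \emph{formal L-spaces} are generated from $S^3$ by the following rule: if $(Y,Y_0,Y_1)$ is a triad of rational homology spheres in which $Y_0,Y_1$ are formal L-spaces and $\det(Y)=\det(Y_0)+\det(Y_1)$, then $Y$ is a formal L-space.
\end{definition}

The passage from manifolds to links is the same as in \cite{GreeneNonQA,LS}.

\begin{proof}[Proof of Theorem~\ref{thm:links}, assuming Theorem~\ref{thm:formal}]
The branched double covers of a link and of its two resolutions at a crossing form a triad \cite{OSBranched}.  Thus if $L$ is quasi-alternating, its cover $\Sigma(L)$ is a formal L-space of determinant $\det(L)>0$, and in particular $L$ is non-split.  If $\det(L)=1$ then $L$ is the unknot by definition.  If $2 \leq \det(L) \leq 7$, then by Theorem~\ref{thm:formal} the cover is a nontrivial lens space or a sum of two of them.  A link whose branched double cover is a lens space is two-bridge \cite{HR}, and a non-split link whose cover is a sum of two prime manifolds is a sum of two links having those manifolds as their covers \cite{KT}.  The theorem follows.
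\end{proof}

\subsection{Classical invariants of surgeries}\label{ssec:classical}

Let $J$ be a nullhomologous knot in a rational homology sphere $Z$, with exterior $M$, meridian $\mu$, and Seifert longitude $\ell$, so that $H_1(M) \cong H_1(Z)\oplus\Z\mu$.  For coprime $p>0$ and $q$ we write $Z_{p/q}(J)=M(p\mu+q\ell)$, allowing $p/q=1/0$.  Let $\Delta_J\in\Z[t^{\pm1}]$ be the order of the first homology of the infinite cyclic cover of $M$, normalized as in Theorem~\ref{thm:genus}, and put $A(J)=\frac12\Delta_J''(1)$.  The Casson-Walker invariant satisfies
\begin{equation}\label{eq:cw}
\lambda(Z_{p/q}(J)) = \lambda(Z)+\lambda(L(p,q))+\frac{q}{p}\cdot\frac{A(J)}{\det(Z)};
\end{equation}
see \cite{BoyerLines,Walker}, or \cite[Proposition~3.1]{NiWuCosmetic} for this form of the statement.

\begin{lemma}\label{lem:compare}
Let $J\subset Z$ and $J'\subset Z'$ be nullhomologous knots in rational homology spheres of equal determinant.  If $Z_{p/q}(J)=Z'_{p/q}(J')$ for two distinct nonzero slopes $p/q$, then $A(J)=A(J')$.
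\end{lemma}

\begin{proof}
By \eqref{eq:cw}, the affine function $x\mapsto \lambda(Z)-\lambda(Z')+x\,(A(J)-A(J'))/\det(Z)$ vanishes at two distinct points $x=q/p$.
\end{proof}

The linking form of $Z_{p/q}(J)$ is isomorphic to that of $Z\#L(p,q)$.  Indeed, the first homology is $H_1(Z)\oplus\Z/p\Z$.  The first summand is represented by curves with multiples that bound in the interior of $M$, so these link each other as they do in $Z$ and do not link $\mu$.  The self-linking of $\mu$ is computed from the meridian disk of the filling and $q$ copies of a Seifert surface, exactly as for the unknot.

We denote the linking form of $L(p,q)$ by $\frac qp$.  Every linking form on $\Z/p\Z$ is of this type, and $\frac qp\cong\frac{q'}p$ precisely when $q'\equiv u^2q \pmod p$ for a unit $u$.  We also recall from Moser \cite{Moser} that
\begin{equation}\label{eq:trefoil}
S^3_5(T)=L(5,4), \qquad S^3_6(T)=L(2,1)\#L(3,2), \qquad S^3_7(T)=L(7,4),
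\end{equation}
and that no other integral surgery on $T$ is a connected sum of lens spaces.

\begin{lemma}\label{lem:linking}
Among connected sums of lens spaces with determinant at most 6, each manifold is determined by its linking form unless that form is $\pm\frac1n$ with $n\in\{5,6\}$.  For these $n$, the manifolds with form $\frac1n$ are $S^3_n(O)$ and $S^3_n(T)$.
\end{lemma}

\begin{proof}
The manifolds of determinant at most 4 are $S^3$, $L(2,1)$, $L(3,\pm1)$, $L(4,\pm1)$, and $L(2,1)\#L(2,1)$.  Their forms are distinct, since $-1$ is not a square modulo 3 or 4.  In determinant 5, the manifolds $L(5,1)$ and $L(5,4)$ have form $\frac15$, while $L(5,2)=L(5,3)$ has form $\frac25\not\cong\frac15$.  In determinant 6, the manifolds $L(6,1)$ and $L(2,1)\#L(3,2)$ have form $\frac16$, because $\frac12+\frac23\equiv\frac16 \pmod 1$, and their orientation reversals have form $-\frac16\not\cong\frac16$.  Now compare with \eqref{eq:trefoil}.
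\end{proof}

\subsection{Knot Floer homology of the core of a surgery}\label{ssec:hfk}

Fix a slope $\alpha=p\mu+q\ell$ with $p>0$, and let $K\subset M(\alpha)$ be the core of the filling.  Let $C$ be the knot Floer complex of this rationally nullhomologous knot \cite{OSRational}, summed over all $\operatorname{Spin}^c$ structures.  We view $C$ as a finitely generated free complex over $\F[U,V]$, in which a holomorphic disk $\phi$ is counted with weight $U^{n_w(\phi)}V^{n_z(\phi)}$.  Thus $\hfk(K)=H_*(C/(U,V))$.

There is a splitting $C=\bigoplus_\xi C_\xi$ over relative $\operatorname{Spin}^c$ structures.  These form an affine copy of $H_1(M)$, in which $U$ and $V$ shift $\xi$ by $-\alpha$ and $\alpha$ respectively.  Each $C_\xi$ is a finitely generated free complex over $\F[UV]$, often called $A^-_\xi$.  Projecting $H_1(M)$ to $\Z\mu$ gives an integer \emph{Alexander grading}, defined up to an overall shift, in which $U$ has degree $-p$ and $V$ has degree $p$.  There is also the absolute $\Z/2\Z$ homological grading, which $U$ and $V$ preserve; we call a group \emph{even} if it is supported in even homological grading.  Inverting $UV$ turns $H_*(C_\xi)$ into $HF^\infty(M(\alpha),\mathfrak{s})$ for some $\mathfrak{s}$, and this group is even because $M(\alpha)$ is a rational homology sphere \cite{OSProperties}.

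We will use the following three facts, where $\doteq$ means equality up to a factor $\pm t^k$.

\begin{theorem}\label{thm:hfk}
Let $\hfk(K,s)$ denote the part of $\hfk(K)$ in Alexander grading $s$.
\begin{enumerate}
\item\label{item:large} Let $\beta$ be a framing of $K$.  For each $\xi$ and all sufficiently large $n$, there is a $\operatorname{Spin}^c$ structure $\mathfrak{t}$ such that $H_*(C_\xi/UV)\cong\hfhat(M(\beta+n\alpha),\mathfrak{t})$.
\item\label{item:euler} We have $\sum_s\chi(\hfk(K,s))\,t^s \doteq \Delta_J(t)\,(1+t+\dots+t^{p-1})$.
\item\label{item:genus} If $g(J)\geq1$, then the largest and smallest $s$ with $\hfk(K,s)\neq0$ differ by $2g(J)-1+p$.
\end{enumerate}
\end{theorem}

Part \eqref{item:large} is the large surgery formula of Ozsv\'ath and Szab\'o \cite[Theorem~4.1]{OSRational}, in the form recorded in \cite[Section~2.2]{RR}; here $(\alpha,\beta)$ carries the usual orientation of a meridian and longitude.  Part \eqref{item:euler} is the formula $\chi(\hfk(K))\doteq(1-[\alpha])\tau(M)$ of \cite{FJR} and \cite[Proposition~2.1]{RR}, projected to $\Z[t^{\pm1}]$; under this projection the torsion $\tau(M)$ becomes $\Delta_J(t)/(1-t)$.  Part \eqref{item:genus} is Ni's genus detection theorem \cite[Theorem~1.1]{NiNorm}, as stated in \cite[Theorem~2.2]{NiWuGenus} with the grading divided by $p$.  We apply it to a minimal genus Seifert surface for $J$, which is a norm-minimizing rational Seifert surface for $K$ whose boundary meets $\alpha$ in $p$ points.

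\section{Knots with distance-one L-space fillings}\label{sec:genus}

This section contains the proof of Theorem~\ref{thm:genus}.  Orient the two L-space slopes $\alpha$ and $\beta$ so that their $\mu$-coefficients are positive, and define $p$, $K$, and $C$ from $\alpha$ as in Section~\ref{ssec:hfk}.  Reversing the orientation of $M$ affects neither the hypothesis nor the conclusion of the theorem, so we may assume that $(\alpha,\beta)$ is oriented as in Theorem~\ref{thm:hfk}\eqref{item:large}.

\begin{lemma}\label{lem:even}
The groups $H_*(C/U)$ and $H_*(C/V)$ are even.
\end{lemma}

\begin{proof}
For $n\geq0$ we have $\det M(\beta+(n+1)\alpha)=\det M(\beta+n\alpha)+\det M(\alpha)$, so the surgery exact triangle shows inductively that each $M(\beta+n\alpha)$ is an L-space \cite[Proposition~2.1]{OSLens}.  Hence $H_*(C_\xi/UV)\cong\F$ for all $\xi$, by Theorem~\ref{thm:hfk}\eqref{item:large}.  Multiplication by $UV$ on $H_*(C_\xi)$ therefore has kernel and cokernel of total dimension one.  On a finitely generated $\F[UV]$-module the kernel of $UV$ is no larger than the cokernel, so the kernel is zero.

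It follows that $H_*(C)$ embeds in its localization at $UV$, and so is even.  It also follows that $U$ and $V$ each act injectively on $H_*(C)$.  The long exact sequences for multiplication by $U$ and by $V$ then show that $H_*(C/U)$ and $H_*(C/V)$ are quotients of $H_*(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
If $g=g(J)$ is zero then $A(J)=0$ and we are done, so let $g\geq1$.  Write $\Delta_J(t)=\sum_i a_it^i$, and define integers $c_s=\sum_{i\geq s}a_i$.  Since $a_i=a_{-i}$ and $i^2=1+3+\dots+(2i-1)$, we have
\[ A(J)=\sum_{i\geq1}i^2a_i=\sum_{s\geq1}(2s-1)\,c_s. \]
It thus suffices to show that $c_s\geq0$ for all $s$ and that $c_g\neq0$.

Let $E_s$ be the part of $H_*(C/V)$ in Alexander grading $s$.  The complex $C/V$ is finitely generated and free over $\F[U]$, and $U$ has degree $-p$, so $E_s$ is finite-dimensional and vanishes for $s\gg0$.  Lemma~\ref{lem:even} says that $\dim (E_s)=\chi(E_s)$, so Theorem~\ref{thm:hfk}\eqref{item:euler} gives
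\[ \sum_s\dim(E_s)\,t^s \doteq \Delta_J(t)\,(1+t+\dots+t^{p-1})\sum_{k\geq0}t^{-kp} \doteq \Delta_J(t)\sum_{k\geq0}t^{-k} = \sum_s c_st^s. \]
The nonzero $c_s$ therefore all have the same sign.  This sign is positive, because $c_s=\Delta_J(1)>0$ for $s\ll0$.

Next, let $m$ be the largest grading with $E_m\neq0$.  The exact sequence
\[ \dots\to E_{s+p}\xrightarrow{U}E_s\to\hfk(K,s)\to E_{s+p}\to\cdots \]
shows that $\hfk(K,s)=0$ for $s>m$ and that $\hfk(K,m)\cong E_m$.  So the highest nonzero group $\hfk(K,s)$ is even.  The same argument applied to $C/U$, whose Alexander gradings are bounded below, shows that the lowest one is even as well.  Both groups then have nonzero Euler characteristic.  By parts \eqref{item:euler} and \eqref{item:genus} of Theorem~\ref{thm:hfk}, the extreme exponents of $\Delta_J(t)(1+t+\dots+t^{p-1})$ differ by $2g-1+p$.  The top exponent of the symmetric polynomial $\Delta_J$ is therefore $g$, and $c_g=a_g\neq0$.
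\end{proof}

\section{The proof of Theorem~\ref{thm:formal}}\label{sec:proof}

We use induction on $\det(Y)$.  If $Y\neq S^3$, then there is a manifold $M$ with torus boundary which has $Y$ and two formal L-spaces $Y_0=M(\gamma_0)$ and $Y_1=M(\gamma_1)$ as fillings at pairwise distance one, with
\[ \det(Y_0)+\det(Y_1)=\det(Y)\leq7. \]
By induction $Y_0$ and $Y_1$ are connected sums of lens spaces, and in particular they are L-spaces.  We label them so that $\det(Y_0)\leq3$.

We first check that the rational longitude $\ell$, the unique slope which is torsion in $H_1(M)$, is nullhomologous in $M$.  Since $\det(Y_0)$ is 1 or a prime, the core of the filling $Y_0$ is either nullhomologous or a generator of $H_1(Y_0)$.  In the first case $\ell$ is its Seifert longitude.  In the second case $H^2(M)\cong H_1(M,\partial M)=0$, so $H_1(M)$ has no torsion.

Choose a slope $\mu$ at distance one from $\ell$, taking $\mu=\gamma_0$ if $Y_0=S^3$.  The core $J$ of the rational homology sphere $Z=M(\mu)$ is isotopic to $\ell$ and hence nullhomologous, so Theorem~\ref{thm:genus} applies to it.  In the notation of Section~\ref{ssec:classical}, we have
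\[ Y_i=Z_{p_i/q_i}(J), \qquad \det(Y_i)=p_i\det(Z), \qquad |p_0q_1-p_1q_0|=1. \]
The slopes at distance one from both $\gamma_0$ and $\gamma_1$ are $(p_0\pm p_1)/(q_0\pm q_1)$, and the value of $\det(Y)$ shows that $Y$ is the surgery of slope $(p_0+p_1)/(q_0+q_1)$.

We now compare $J$ with an unknot.  The group $H_1(Z)$ has order at most 3 and is thus cyclic, so some lens space $Z'$ has the same linking form as $Z$.  Let $J'$ be the unknot in $Z'$, and set
\[ Y_i'=Z'_{p_i/q_i}(J')=Z'\#L(p_i,q_i). \]
Then $Y_i$ and $Y_i'$ are connected sums of lens spaces with isomorphic linking forms and determinant at most 6.  Lemma~\ref{lem:linking} gives $Y_0=Y_0'$, and two cases remain.

\medskip\noindent\textbf{Case 1: $Y_1=Y_1'$.}
Lemma~\ref{lem:compare} gives $A(J)=A(J')=0$, so $J$ bounds a disk by Theorem~\ref{thm:genus}.  Therefore
\[ Y_0=Z\#L(p_0,q_0) \qquad\text{and}\qquad Y=Z\#L(p_0+p_1,q_0+q_1). \]
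By the first equation and the uniqueness of prime decompositions, $Z$ is a connected sum of lens spaces.  By the second, so is $Y$.

\medskip\noindent\textbf{Case 2: $Y_1\neq Y_1'$.}
By Lemma~\ref{lem:linking}, the linking form of $Y_1$ is $\pm\frac1n$ with $n\in\{5,6\}$.  We claim that $Y_0=S^3$.  If not, then $\det(Y_0)=2$ and $n=5$, so $\det(Z)=1$ and $(p_0,p_1)=(2,5)$.  But then $2q_1\equiv\pm1\pmod5$, so $Y_1$ has linking form $\pm\frac25\not\cong\pm\frac15$, a contradiction.

By our choice of $\mu$ we now have $Z=Z'=S^3$, $p_0/q_0=1/0$, and $p_1/q_1=\pm n$.  After reversing all orientations if necessary, $Y_1=S^3_n(J)$ and $Y=S^3_{n+1}(J)$.  Since $Y_1\neq Y_1'=S^3_n(O)$, Lemma~\ref{lem:linking} says that $Y_1=S^3_n(T)$.  Lemma~\ref{lem:compare}, applied to the slopes $1/0$ and $n$, gives $A(J)=A(T)=1$.  Hence $g(J)=1$ by Theorem~\ref{thm:genus}.

A genus one knot in $S^3$ with an L-space surgery is fibered, by \cite[Theorem~1.2]{OSLens} and \cite[Theorem~1.4]{Ghiggini}, and so it is a trefoil or the figure-eight knot.  The figure-eight knot has $A=-1$.  The left-handed trefoil is also excluded, since its $n$-surgery $-S^3_{-n}(T)$ is not a connected sum of lens spaces.  Thus $J=T$, and $Y$ is $S^3_6(T)$ or $S^3_7(T)$.  Both are connected sums of lens spaces by \eqref{eq:trefoil}, which completes the induction. \qed

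\end{document}
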